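\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\WO}{W_{\Omega}}
\newcommand{\GO}{\Gamma_{\Omega}}
\newcommand{\Dodd}{\Delta^{\mathrm{odd}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Reflection centralizers from dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brink and Allcock that describes
the centralizer of a reflection in an arbitrary Coxeter group, with
explicit generators for its Coxeter part and its free part. The only
computations are in dihedral groups. Freeness and the splitting both come
from watching one vector in a representation built on the universal cover
of the odd Coxeter diagram. We also recover the Coxeter diagram of the
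reflection subgroup.
\end{abstract}
\maketitle

\noindent
By a theorem of Brink \cite{Brink}, the centralizer of a reflection in a
Coxeter group splits over its reflection subgroup, and the quotient is the
fundamental group of a component of the odd Coxeter diagram. Allcock
\cite{Allcock} sharpened this by writing down Coxeter generators for the
reflection subgroup, and then found their diagram. We will give a simpler
proof of the sharpened theorem, for Coxeter systems of any rank.

Finding generators for the centralizer is easy. The difficulty is to show
that the generators coming from loops in the diagram satisfy no relations,
even modulo reflections. Brink works by induction on word length. Allcock,
following Alekseevsky, Michor and Neretin \cite{AMN}, shows that an open
chamber in the mirror is the universal cover of part of the boundary of
the fundamental chamber, and retracts that part onto the odd diagram. This
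depends on a property of the finite Coxeter groups of rank~$3$, as does
the proof of freeness in \cite{Allcock-normalizers}, and infinite rank
needs a further limiting argument. Another route is through the groupoid
presentation of Brink and Howlett \cite{BH}, from which Nuida \cite{Nuida}
obtains the centralizers of all parabolic subgroups.

We bypass this difficulty. The Coxeter group acts on the vector space
whose basis is the vertex set of the universal cover of the odd diagram.
The proposed reflection generators fix the base vertex up to sign, while
the element attached to a nontrivial loop does not
(lemma~\ref{lem-tree}). That is the whole argument for freeness and for
the splitting. As a result, the proof of the main theorem uses no chambers
or Tits cone, no subgroups of rank~$3$, no groupoid relations and no prior
theory of reflection subgroups. Finite and infinite rank are treated
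together.

The representation is a variant of one that Hu \cite[\S4]{Hu} built on the
universal cover of the full Coxeter graph, in order to find
infinite-dimensional irreducible representations. It is also related to
Dyer's reflection representations over path algebras (see
\cite{Pilkington}), and to Donnelly's result that in a non-symmetric
reflection representation a root is rescaled as it travels along an odd
path \cite[Theorem~3.2]{Donnelly}. What we believe to be new is its use to
prove the centralizer theorem. The other steps are standard root
arguments, which we credit as they occur and give in full.

Section~\ref{sec-background} fixes notation and
section~\ref{sec-generators} proves the main theorem.
Section~\ref{sec-diagram} deduces Allcock's rules for the diagram, whose
statement does involve groups of rank~$3$. Section~\ref{sec-examples}
contains examples.

\section{Background on roots}
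\label{sec-background}

\noindent
Let $(W,S)$ be a Coxeter system, with $S$ possibly infinite. Write $\ell$
for its length function and $m_{tu}$ for the order of $tu$. Distinct
$t,u\in S$ are \emph{oddly} or \emph{evenly joined} if $m_{tu}$ is finite
and odd or even respectively. In particular, commuting generators are
evenly joined. The odd diagram $\Dodd$ has vertex set $S$ and an edge for
each oddly joined pair.

The group $W$ acts faithfully on the real vector space $V$ with basis the
simple roots $\alpha_t$ ($t\in S$) and symmetric form
$(\alpha_t,\alpha_u)=-\cos(\pi/m_{tu})$. Here $t$ acts as the reflection
in $\alpha_t$. The $W$-images of the simple roots form the set $\Phi$ of
roots. Each root is positive or negative, according to the common sign of
its coefficients, and the reflections of $W$ correspond bijectively to the
set $\Phi^+$ of positive roots. For $J\subseteq S$ put $W_J=\gen{J}$, and
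let $V_J$ be the span of the $\alpha_t$ with $t\in J$. We use the
following textbook facts. For the first two see
\cite[\S\S5.3--5.7]{Humphreys} or the summary in \cite[\S2.2]{Nuida}, and
for the third see \cite[IV.1.6]{Bourbaki}.

\begin{itemize}
\item[(F1)] The root $w\alpha_t$ is positive if and only if
$\ell(wt)>\ell(w)$. Exactly $\ell(w)$ positive roots are made negative
by~$w$.
\item[(F2)] $(W_J,J)$ is a Coxeter system with root system
$\Phi_J=\Phi\cap V_J$. The group $W_J$ permutes $\Phi^+\setminus V_J$,
since it changes no coefficient outside~$J$.
\item[(F3)] A group with a generating set $\Sigma$ of involutions is a
Coxeter system if it satisfies the exchange condition: whenever
$w=r_1\cdots r_k$ is a shortest word in $\Sigma$, $r\in\Sigma$, and $wr$
is no longer than $w$, one obtains $wr$ by deleting some~$r_i$.
\end{itemize}

Let $\Psi_t$ be the set of positive roots orthogonal to $\alpha_t$. The
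next lemma contains all the computation needed for the main theorem.

\begin{lemma}
\label{lem-dihedral}
Let $t,u\in S$ be distinct and put $m=m_{tu}$.
\begin{itemize}
\item[(a)] If $m=2l+1$, then $p_{(t,u)}:=(ut)^l$ sends $\alpha_u$ to
$\alpha_t$, and $\Psi_t\cap V_{\{t,u\}}$ is empty.
\item[(b)] If $m=2l$, then $\Psi_t\cap V_{\{t,u\}}$ consists of one root
$\beta_{t,u}$, and the reflection in it is $r_{t,u}:=(ut)^{l-1}u$.
\item[(c)] If $1\neq d\in\gen{t,u}$ and $d\alpha_t$ is simple, then either
$m$ is odd and $d=p_{(u,t)}$, or $m$ is even and $d=r_{t,u}$.
\end{itemize}
\end{lemma}

\begin{proof}
For finite $m$, the roots in $V_{\{t,u\}}$ are the unit vectors at angles
$k\pi/m$, for $k\in\Z/2m$, with $\alpha_t$ at $k=0$ and $\alpha_u$ at
$k=m-1$. Then $t$ acts by $k\mapsto m-k$ and $ut$ by $k\mapsto k-2$. This
gives (a) and (b), with $r_{t,u}$ acting by $k\mapsto-k$. If $m$ is odd
then $\gen{t,u}$ is simply transitive on these roots. If $m$ is even then
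it preserves the parity of $k$, and the stabilizer of $0$ is
$\gen{r_{t,u}}$. This gives (c) for finite $m$. In the infinite dihedral
group, $dtd^{-1}\in\{t,u\}$ forces $d\in\{1,t\}$, and $t\alpha_t$ is not
simple.
\end{proof}

\section{Generators for the centralizer}
\label{sec-generators}

\noindent
Fix $s\in S$, and let $\WO$ be the group generated by the reflections
other than $s$ that commute with $s$. To an edge-path
$\gamma=(t_0,\dots,t_n)$ in $\Dodd$, and to any $u\in S$ evenly joined to
$t_n$, we attach the elements of Brink and Allcock:
\[
p_\gamma=p_{(t_0,t_1)}\cdots p_{(t_{n-1},t_n)},
\qquad
r_{\gamma,u}=p_\gamma\, r_{t_n,u}\,p_\gamma^{-1}.
\]
Since $p_{(t,u)}p_{(u,t)}=1$, they depend only on the homotopy class of
$\gamma$ with fixed ends. So $\gamma\mapsto p_\gamma$ is a homomorphism
$\pi_1(\Dodd,s)\to W$. Call its image $\GO$. Let $\Sigma\subseteq W$ be
the set of all $r_{\gamma,u}$ for which $\gamma$ starts at~$s$.

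\begin{theorem}[Brink \cite{Brink}, Allcock \cite{Allcock}]
\label{thm-main}
For every Coxeter system $(W,S)$ and every $s\in S$:
\begin{enumerate}
\item\label{item-coxeter} $(\WO,\Sigma)$ is a Coxeter system;
\item\label{item-free} $\gamma\mapsto p_\gamma$ is an isomorphism from the
free group $\pi_1(\Dodd,s)$ onto $\GO$;
\item\label{item-split} $C_W(s)=\gen{s}\times(\WO\rtimes\GO)$;
\item\label{item-chamber} $\GO$ consists of the elements of $W$ that fix
$\alpha_s$ and preserve $\Psi_s$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) The first three parts are \cite[Corollary~6]{Allcock}.
(2) In \cite[Theorem~5]{Allcock}, $W$ acts with a fundamental chamber $K$,
and $\GO$ is defined as the stabilizer of a side of the mirror of $s$ and
of the $\WO$-chamber in that mirror adjoining $K$. Equivalently, it
consists of the $w\in C_W(s)$ such that no reflection in $C_W(s)$ has its
mirror separating $K$ from $wK$. The separating mirrors correspond to the
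positive roots made negative by $w^{-1}$. So the two definitions agree by
part~\eqref{item-chamber}, and that form of the theorem follows too.
\end{remarks}

\begin{corollary}[{\cite[Corollary~8]{Allcock}}]
Choose loops generating $\pi_1(\Dodd,s)$, and a path $\delta_t$ from $s$
to each vertex $t$ of its component. Then $C_W(s)$ is generated by $s$,
the $p_\gamma$ for the chosen loops, and the $r_{\delta_t,u}$. So it is
finitely generated if $S$ is finite.
\end{corollary}

\begin{proof}
If $\gamma$ runs from $s$ to $t$, then $r_{\gamma,u}$ is the conjugate of
$r_{\delta_t,u}$ by $p_{\gamma\delta_t^{-1}}\in\GO$.
\end{proof}

We prove the theorem by means of three lemmas, writing $R$ for the group
generated by $\Sigma$. The first says that the elements of $\Sigma$ act on
$\Psi_s$ as simple reflections should.

\begin{lemma}
\label{lem-positive}
Let $\gamma$ run from $s$ to $t$. Then $p_\gamma\alpha_t=\alpha_s$ and
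$p_\gamma\Psi_t=\Psi_s$. Each $r_{\gamma,u}$ is the reflection in the root
$p_\gamma\beta_{t,u}\in\Psi_s$, and permutes the other roots of $\Psi_s$.
\end{lemma}

\begin{proof}
For an odd edge $(v,v')$, lemma~\ref{lem-dihedral}(a) and (F2) show that
$p_{(v,v')}$ sends $\alpha_{v'}$ to $\alpha_v$ and $\Psi_{v'}$ into
$\Psi_v$. Its inverse $p_{(v',v)}$ does the reverse. This proves the first
claim. Likewise $r_{t,u}$ permutes $\Psi_t\setminus\{\beta_{t,u}\}$ by
lemma~\ref{lem-dihedral}(b) and (F2). Now conjugate by $p_\gamma$.
\end{proof}

The second is a familiar dihedral induction; compare
\cite{Deodhar-roots} and \cite{Brink}. We use the argument of
\cite[Theorem~3.2]{Donnelly}.

\begin{lemma}
\label{lem-generation}
If $w\alpha_t=\alpha_s$, then $w\in Rp_\gamma$ for some path $\gamma$ from
$s$ to $t$.
\end{lemma}

\begin{proof}
We use induction on $\ell(w)$, the case $w=1$ being clear. Choose $u\in S$
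with $\ell(wu)<\ell(w)$; then $u\neq t$ by (F1). Write $w=w'd$, where
$d\in\gen{t,u}$ and $w'$ is shortest in $w\gen{t,u}$. Then
$\ell(w')<\ell(w)$, and $w'\alpha_t$ and $w'\alpha_u$ are positive. The
root $d\alpha_t=a\alpha_t+b\alpha_u$ has coefficients of one sign, and
\[
\alpha_s=a\,w'\alpha_t+b\,w'\alpha_u .
\]
So $a,b\geq0$. A simple root is not a strictly positive combination of two
independent positive roots, so $a$ or $b$ vanishes. Thus $d\alpha_t$ is
simple and lemma~\ref{lem-dihedral}(c) applies.

If $d=p_{(u,t)}$ then $w'\alpha_u=\alpha_s$. By induction
$w'\in Rp_\gamma$ with $\gamma$ ending at $u$, and we append the edge
$(u,t)$ to $\gamma$. If $d=r_{t,u}$ then $w'\alpha_t=\alpha_s$. By
induction $w'\in Rp_\gamma$ with $\gamma$ ending at $t$, and
$w\in Rp_\gamma r_{t,u}=Rr_{\gamma,u}p_\gamma=Rp_\gamma$.
\end{proof}

The third is the key step. Let $T$ be the universal cover of the component
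of $\Dodd$ containing $s$. Its vertices are the homotopy classes of paths
starting at $s$, so $p_x$ and $r_{x,u}$ make sense for a vertex $x$. The
\emph{type} of $x$ is the endpoint of the path, and $o$ denotes the
trivial path. A vertex of type $t$ has exactly one neighbor of each type
oddly joined to $t$, and no other neighbors. Let $E$ be the real vector
space with a basis vector $e_x$ for each vertex $x$.

\begin{lemma}
\label{lem-tree}
There is a linear action of $W$ on $E$ in which $p_xe_x=e_o$ for every
vertex $x$, and $re_o=\pm e_o$ for every $r\in R$.
\end{lemma}

\begin{proof}
Give $E$ the symmetric form in which each $e_x$ is a unit vector,
$(e_x,e_y)=-\cos(\pi/m_{tu})$ for neighbors of types $t$ and $u$, and all
other pairs of basis vectors are orthogonal. For $t\in S$ define
\begin{equation}
\label{eq-action}
\sigma_t(e)=e-2\sum_{x\text{ of type }t}(e,e_x)\,e_x .
\end{equation}
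The sum is finite, because no vertex has two neighbors of the same type.
The $e_x$ of type $t$ are orthonormal, so $\sigma_t^2=1$.

If distinct $t$ and $u$ are not oddly joined, then the basis vectors of
type $t$ are orthogonal to those of type $u$. So $\sigma_t$ and $\sigma_u$
commute, and $(\sigma_t\sigma_u)^m=1$ for every even $m$. If they are
oddly joined, then the edges of $T$ pair the vertices of type $t$ with
those of type $u$. The pairs span mutually orthogonal copies of the
Euclidean plane $V_{\{t,u\}}$, on which $\sigma_t$ and $\sigma_u$ act as
$t$ and $u$. Any vector is orthogonal to all but finitely many of these
planes, so $E$ is the sum of the planes and their common orthogonal
complement. Both maps fix that complement, so
$(\sigma_t\sigma_u)^{m_{tu}}=1$. Hence $t\mapsto\sigma_t$ defines an
action of~$W$.

If $x$ and $y$ are neighbors of types $t$ and $u$, then
$p_{(t,u)}e_y=e_x$ by lemma~\ref{lem-dihedral}(a), and so
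$p_ye_y=p_xp_{(t,u)}e_y=p_xe_x$. As $T$ is connected, $p_xe_x=e_o$ for all
$x$. If instead $u$ is evenly joined to the type $t$ of $x$, then $t$
negates $e_x$ and $u$ fixes it. So $r_{t,u}e_x=\pm e_x$, which says that
$r_{x,u}e_o=\pm e_o$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
An element centralizes $s$ just when it sends $\alpha_s$ to
$\pm\alpha_s$. So $C_W(s)=\gen{s}\times G$, where $G$ is the stabilizer of
$\alpha_s$, and $\WO$ is generated by the reflections in $G$. By
lemmas~\ref{lem-positive} and~\ref{lem-generation} we have $G=R\,\GO$.
Also $\GO$ normalizes $R$, because
$p_\delta r_{\gamma,u}p_\delta^{-1}=r_{\delta\gamma,u}$ for any loop
$\delta$ at~$s$.

Suppose $x$ is the class of a loop and $p_x\in R$. By
lemma~\ref{lem-tree},
\[
e_x=p_x^{-1}e_o=\pm e_o,
\]
so $x=o$. This proves both \eqref{item-free} and $G=R\rtimes\GO$. Now
$G/R$ is free, hence torsion-free, so every reflection in $G$ lies in $R$.
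Therefore $R=\WO$, proving~\eqref{item-split}.

For \eqref{item-coxeter} we check the exchange condition in the usual way
(compare \cite{Deodhar-subgroups,Dyer}). Let $w=r_1\cdots r_k$ be a
shortest word in $\Sigma$, and let $r\in\Sigma$ have root
$\beta\in\Psi_s$. If $w\beta$ is negative, take the largest $i$ for which
$r_i\cdots r_k\beta$ is negative. By lemma~\ref{lem-positive},
$r_{i+1}\cdots r_k\beta$ is the root of $r_i$. So $wr$ is obtained by
deleting $r_i$, and is shorter than $w$. If $w\beta$ is positive, then the
same argument applied to $wr$ shows that $wr$ is longer than $w$. Now (F3)
gives \eqref{item-coxeter}.

Taking $r=r_k$ shows that no nontrivial element of $R$ preserves $\Psi_s$.
Since $\GO$ does preserve it, \eqref{item-chamber} follows.
\end{proof}

\section{The diagram of the reflection subgroup}
\label{sec-diagram}

\noindent
The main theorem is now proved. To turn it into a presentation one must
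know when two of the $r_{x,u}$ coincide, and the orders of their products.
Borrowing Allcock's term, we call a pair $a=[x,u]$ an \emph{arrow} if $x$
is a vertex of $T$ whose type $t$ is evenly joined to $u\in S$. It has a
reflection $r_a=r_{x,u}$ and a root $\beta_a=p_x\beta_{t,u}\in\Psi_s$.
Conjugation by $\GO$ corresponds to moving $x$ by deck transformations.

For $J\subseteq S$, a \emph{$J$-piece} is a component of the subgraph of
$T$ induced on the vertices with types in $J$. Its arrows are the $[x,u]$
with $x$ in the piece and $u\in J$. Suppose that $|J|=3$ and that $J$ is
spherical, meaning that $W_J$ is finite. The diagram of $J$ has no cycle,
so a $J$-piece is a copy of a component of the odd diagram of $J$. If it
has $k$ vertices then it has $k-1$ edges, and hence $2k-2(k-1)=2$ arrows.
We call these two arrows \emph{partners}.

The possible types of $J$ are $A_1\times I_2(k)$, $A_3$, $B_3$ and $H_3$.
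Running through their odd components gives table~\ref{tab-partners}, which
lists all pairs of partners, up to exchanging the two. Its rows match
those of \cite[Table~1]{Allcock}. Let $\sim$ be the equivalence relation
on arrows generated by the pairs in rows 5 and~6.

\begin{table}[ht]
\begin{tabular}{c|ccc|c|cc|c}
row & $m_{tu}$ & $m_{tv}$ & $m_{uv}$ & partner of $[x,u]$
 & $|W_J|$ & $c$ & $n$\\
\hline
1 & $2$  & $4$     & $3$ & $[x,v]$ & $48$  & $3$  & $4$\\
2 & $2k$ & $2$     & $2$ & $[x,v]$ & $8k$  & $k$  & $2$\\
3 & $2$  & $2$     & $k$ & $[x,v]$ & $4k$  & $1$  & $k$\\
4 & $4$  & $3$     & $2$ & $[y,u]$ & $48$  & $6$  & $2$\\
5 & $2$  & $k$ odd & $2$ & $[y,u]$ & $4k$  & $k$  & $1$\\
6 & $2$  & $3$     & $3$ & $[z,t]$ & $24$  & $6$  & $1$\\
7 & $2$  & $5$     & $3$ & $[z,t]$ & $120$ & $15$ & $2$
\end{tabular}
\medskip
\caption{Partners for $J=\{t,u,v\}$. Here $x$ has type $t$, $y$ is its
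neighbor of type $v$, and $z$ is the neighbor of $y$ of type~$u$. The
number of $W_J$-conjugates of $t$ is $c$, and $n=|W_J|/4c$.}
\label{tab-partners}
\end{table}

\begin{lemma}
\label{lem-partners}
If $a$ and $b$ are partners, then $r_ar_b$ has order $n=|W_J|/4c$.
\end{lemma}

\begin{proof}
Let $a=[x,u]$, with $x$ of type $t$. Apply theorem~\ref{thm-main} to
$(W_J,J)$ and $t$. The free part is trivial and there are just two arrows,
so $C_{W_J}(t)=\gen{t}\times p_x^{-1}\gen{r_a,r_b}p_x$. The left side has
order $|W_J|/c$, and the right side has four times the order of $r_ar_b$.
\end{proof}

\begin{theorem}[{\cite[Theorem~12]{Allcock}}]
\label{thm-diagram}
Two arrows $a,b$ satisfy $r_a=r_b$ if and only if $a\sim b$. For
inequivalent $a$ and $b$, the order of $r_ar_b$ is the number $n$ in
table~\ref{tab-partners} if their classes have representatives that are
partners, and is infinite otherwise.
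\end{theorem}

The proof combines two standard devices: averaging over a finite subgroup,
and descent by elementary moves as in \cite{Deodhar-roots,BH}. Call a
linear function on $V$ \emph{dominant} if it is nonnegative on $\Phi^+$.
We need one more textbook fact \cite[\S5.13]{Humphreys}.

\begin{itemize}
\item[(F4)] If $g$ and $g\circ w$ are dominant, then they are equal and
$w\in W_J$, where $J=\{t\in S: g(\alpha_t)=0\}$.
\end{itemize}

\noindent
This holds in any rank: if $w\alpha_t$ is negative then $g(w\alpha_t)=0$,
so $g\circ w=g\circ wt$, and induction on $\ell(w)$ applies.

\begin{lemma}
\label{lem-average}
Suppose $r_ar_b$ has finite order, and let $L$ be the span of $\alpha_s$,
$\beta_a$ and $\beta_b$. Then some linear function $f$ on $V$ is positive
on all but finitely many positive roots, is nonnegative on $\Psi_s$, and
vanishes on exactly those roots that lie in~$L$.
\end{lemma}

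\begin{proof}
The group $H=\gen{s,r_a,r_b}$ is finite. The operator $P=\sum_{h\in H}h$
kills $L$, since each of the three spanning roots is negated by an element
of $H$. It kills nothing else, since $H$ acts trivially on $V/L$. Call a
root $\delta$ good if $H\delta\subseteq\Phi^+$. All but finitely many
positive roots are good, by (F1). So are all roots in $\Psi_s\setminus L$,
because $H$ permutes this set by lemma~\ref{lem-positive}. Choose a linear
function $f_0$ that is positive on every simple root, and nonzero on
$P\delta$ for each of the finitely many $\delta\in\Phi^+\setminus L$ that
are not good. Then $f=f_0\circ P$ is positive on the good roots, and has
the stated properties.
\end{proof}

\begin{lemma}
\label{lem-slide}
With $f$ as above, each of $a$ and $b$ is equivalent to an arrow $[x,u]$
for which $f\circ p_x$ is dominant.
\end{lemma}

\begin{proof}
For each vertex $x$, the set
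$N(x)=\{\delta\in\Phi^+:f(p_x\delta)<0\}$ is finite. Equivalent arrows
have the same root by lemma~\ref{lem-partners}, so we may suppose that
$a=[x,u]$ minimizes $|N(x)|$ in its class. Let $t$ be the type of $x$. The
function $g=f\circ p_x$ kills $\alpha_t$ and $\beta_{t,u}$, hence all of
$V_{\{t,u\}}$. Suppose $g(\alpha_v)<0$ for some $v\in S$, and put
$J=\{t,u,v\}$. Then $g$ is negative on every positive root of $\Phi_J$
outside $V_{\{t,u\}}$. So $\Phi_J$ is finite and $J$ is spherical.

Let $a'=[x',u']$ be the partner of $a$ in the $J$-piece containing $x$,
and put $q=p_x^{-1}p_{x'}\in W_J$. The root $p_x^{-1}\beta_{a'}$ lies in
$\Psi_t\cap V_J$, and $g$ takes the value $f(\beta_{a'})\geq0$ on it. So
it lies in $V_{\{t,u\}}$ and equals $\beta_{t,u}$. Thus $r_{a'}=r_a$, and
by lemma~\ref{lem-partners} we are in row 5 or~6. Hence $a'\sim a$, and
$q$ is $(vt)^{(k-1)/2}$ or $vtuv$. These are reduced words beginning with
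$v$, so $q^{-1}\alpha_v$ is negative.

Now let $\delta\in N(x')$, so that $g(q\delta)<0$. Then $q\delta$ is
positive. For $\delta\notin V_J$ this is (F2), and for $\delta\in V_J$ it
holds because $g$ is nonnegative on the negative roots of $\Phi_J$. So $q$
maps $N(x')$ into $N(x)\setminus\{\alpha_v\}$, contradicting minimality.
The same argument applies to~$b$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-diagram}]
By lemma~\ref{lem-partners}, it suffices to show that if $r_ar_b$ has
finite order, then the classes of $a$ and $b$ have representatives that
are equal or are partners. Take $f$ from lemma~\ref{lem-average} and
representatives $[x,u]$ and $[x',u']$ from lemma~\ref{lem-slide}. By (F4)
we have $f\circ p_x=f\circ p_{x'}$ and $p_{x'}^{-1}p_x\in W_J$, where $J$
indexes the simple roots killed by this function. The set $J$ contains
$u$, $u'$ and the types of $x$ and $x'$. Also $p_x\Phi_J$ lies in the
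finite set $\Phi\cap L$, so $J$ is spherical and $|J|\leq\dim L\leq3$.

By lemma~\ref{lem-tree}, $e_{x'}=p_{x'}^{-1}p_xe_x$. By \eqref{eq-action},
$W_J$ preserves the span of the vertices of each $J$-piece. So $x$ and
$x'$ lie in the same $J$-piece, and both representatives are arrows of it.
If $|J|=2$ then this piece has just one vertex and one arrow. If $|J|=3$
then its two arrows are partners.
\end{proof}

\section{Examples}
\label{sec-examples}

\noindent
We illustrate the method with cycles of odd edges, whose centralizers were
found in \cite[\S4]{Allcock}. Write $s_i$ for the generators in cyclic
order, with subscripts modulo the length of the cycle, and take $s=s_0$.
Then $T$ is a line with vertex set $\Z$, and the vertex $i$ has
type~$s_i$.

First take the affine diagram $\tilde A_{k-1}$, a cycle of $k\geq3$ edges
labeled~$3$. Write $e_i=(\varepsilon_i-\varepsilon_{i+1})/\sqrt2$ with the
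$\varepsilon_i$ orthonormal. Then \eqref{eq-action} becomes the familiar
action of $W$ by $k$-periodic permutations of $\Z$. If $\gamma$ goes once
around the cycle, then $p_\gamma$ fixes $\alpha_s$ in $V$, but in $E$ we
have $p_\gamma^{-j}e_0=e_{jk}$. So the image of one vector records the
winding number. Lemma~\ref{lem-tree} extends this observation to all
Coxeter groups.

Next take any cycle of four odd edges. There is one arrow
$a_i=[i,s_{i+2}]$ for each $i\in\Z$, and a generator of $\GO$ acts by
$i\mapsto i+4$. The only possible partners are $a_i$ and $a_{i+2}$. If all
labels are $3$, then row~6 identifies them, and $\WO$ is infinite
dihedral. If the labels alternate between $3$ and $5$, then row~7 applies:
the $r_{a_i}$ are distinct involutions, and the only further relations say
that $r_{a_i}$ commutes with $r_{a_{i+2}}$. If all labels are $5$ (an
example due to Howlett), then there are no partners, and $\WO$ is the free
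product of infinitely many groups of order~$2$.

\end{document}
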